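\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\euP}{\mathfrak P}
\newcommand{\caB}{\mathcal B}
\newcommand{\caF}{\mathcal F}
\newcommand{\caL}{\mathcal L}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The local Hilbert--Kamke problem]{Power sums of large degree and the local Hilbert--Kamke problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P05, Secondary 11D88, 11H31, 11T06}
\keywords{Hilbert--Kamke problem, power sums, covering radius}

\begin{abstract}
The number of $p$-adic integers needed to realize any admissible list
of $t$ power sums is well understood at two extremes. For $p=2$ it is
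about $2^t$, and for $t\leq p^{1/2-\eta}$ Weil's bound shows that it is
linear in $t$. This paper determines it for every $p$ and $t$: up to a
bounded power of $\log(2\min(t,p))$, it equals
$\min(t,p)\,p^{t/(p-1)}$. In particular it remains nearly linear in
$t$ as far as $t=p/\log p$. The proof also gives the covering radius
of Craig's lattices, up to a power of $\log p$.
\end{abstract}


\maketitle

\section{Introduction}\label{intro}

Let $p$ be a prime and $t$ a positive integer, and consider the system
\begin{equation}\label{powers}
x_1^j+\cdots+x_s^j=n_j\qquad(1\leq j\leq t).
\end{equation}
Solving it in positive integers is the Hilbert--Kamke problem
\cite{kamke}. Our subject is the corresponding problem over the $p$-adic
integers $\bZ_p$. When $p\leq t$, the $n_j$ must satisfy congruences
such as $n_p\equiv n_1\bmod p$. All of these are accounted for by
passing from powers to binomial coefficients:
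\begin{equation}\label{binomials}
\binom{x_1}{j}+\cdots+\binom{x_s}{j}=c_j\qquad(1\leq j\leq t).
\end{equation}
Let $\Gamma_p(t)$ be the least $s$ for which \eqref{binomials} has a
solution in $\bZ_p$ for every $(c_1,\ldots,c_t)\in\bZ_p^t$. For $p>t$
this is the least $s$ for which \eqref{powers} is always soluble in
$\bZ_p$. The problem of estimating $\Gamma_p(t)$ has two parts.

The first part is the case $p>t$. By Hensel's lemma this is essentially
a question over $\bF_p$: how many points of the curve
$(x,x^2,\ldots,x^t)$ must be added to reach every point of $\bF_p^t$?
The standard tool, here and in the related work on covering radii of
BCH codes and on moment subset sums \cite{tietavainen,lmrw}, is Weil's
bound $(t-1)\sqrt p$ for exponential sums \cite{weil}. It gives
$O_\eta(t)$ summands when $t\leq p^{1/2-\eta}$, and gives nothing once
$t>\sqrt p+1$. The estimates of \cite{cpr,bourgain} apply in larger
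degree, but to polynomials with few terms. For the full system one can
still use the fact that a polynomial of degree $t$ takes each value at
most $t$ times. This bounds the exponential sums by $p(1-c/t^2)$ and
leads to $O(t^3\log p)$ summands. We know of no earlier bound with the
correct power of $t$ in the range $t=p^{\alpha}$, $1/2<\alpha<1$.
Theorem \ref{mod-p} supplies one for all $t<p$, and applies to any
rational curve.

The second part is the case $p\leq t$, where higher powers of $p$
intervene. The closest earlier work is that of Arkhipov
\cite{arkhipov} and Mit'kin \cite{mitkin}. They showed that the number
of summands required in the Hilbert--Kamke problem over the integers is
at least $2^t-1$ and is asymptotic to $2^t$, the obstruction being
$2$-adic. That problem is decided by the prime $2$, so it does not
require sharp estimates at the primes that grow with $t$. Combining
Theorem \ref{mod-p} with a lifting argument, we prove in Theorem
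\ref{main} that for all $p$ and $t$,
\begin{equation}\label{main-eq}
\frac1{11}\ \leq\ \frac{\Gamma_p(t)}{\min(t,p)\,p^{t/(p-1)}}\ \leq\
C\bigl(\log (2\min(t,p))\bigr)^7,
\end{equation}
where $C$ is an absolute constant. In particular,
\begin{enumerate}
\item if $t\leq p/\log p$, then $t\leq\Gamma_p(t)\ll t(\log 2t)^7$;
\item if $p\to\infty$ and $t/p\to\delta>0$, then
$\Gamma_p(t)=p^{1+\delta+o(1)}$;
\item if $t<p$, then any $t$ elements of $\bF_p$ occur as the
coefficients following the leading one in a monic polynomial of degree
$\ll tp^{t/p}(\log 2t)^7$ that is a product of linear factors over
$\bF_p$.
\end{enumerate}

The lower bound in \eqref{main-eq} is a counting argument. For the upper
bound, we sample about $t\log^2p$ points of the curve and bound the
covering radius of their lattice of relations. By the subspace flatness
theorem of Reis and Rothvoss \cite{reis:rothvoss}, a large covering
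radius forces the dual lattice to contain many short vectors. These
vectors are polynomials whose values modulo $p$ are mostly small. We
cannot rule out such polynomials individually, but it is enough to count
them. They all satisfy one differential equation of low order, and such
an equation has few solutions of degree less than $p$.

\begin{remark}
The construction of the differential equation is not ours. It is the
interpolation with hidden derivatives that Brakensiek, Chen, Putterman,
Zhang and Zheng \cite{bcpzz} introduced for list decoding of
Reed--Solomon codes, extending \cite{guruswami:sudan}; see also
\cite{jeronimo}. Counting solutions by their initial terms goes back, in
this setting, to Kopparty \cite{kopparty}. The two recent preprints are
cited from memory, and no statement from them is used. We need a form
that is uniform in all parameters and has the correct exponent, and we
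prove it in full in \S\ref{restricted}.
\end{remark}

\subsection{Summary of notation}
Constants implied by $\ll$ and $O(\cdot)$ are absolute, and logarithms
are natural. Throughout,
$$L=2+\log p,\qquad \eps=1/L,$$
so that $\eps<1/2$ and $p^\eps<e$. For $z\in\bF_p$, $|z|$ is the least
absolute value of an integer representing $z$. The Hasse derivatives of
a polynomial $f$ are defined by $f(X+T)=\sum_jf^{[j]}(X)T^j$. For
$Q\in\bF_p[X,Y_0,\ldots,Y_d]$ we write
$$Q[f]=Q(X,f,f^{[1]},\ldots,f^{[d]})\in\bF_p[X].$$
For a lattice $\Lambda\subset\bR^n$ of full rank, $\Lambda^*$ is the
dual lattice, and $\mu(\Lambda)$ is the least $\mu$ such that
$\Lambda+[-\mu,\mu]^n=\bR^n$.

\section{Rational curves \& sums modulo $p$}

\begin{theorem}\label{mod-p}
Let $S\subseteq\bF_p$ have $N$ elements, and let $1\leq t<N$. Let
$h,g_1,\ldots,g_r\in\bF_p[X]$ be linearly independent polynomials of
degree at most $t$, where $h$ has no zero in $S$, and put
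$\varphi=(g_1/h,\ldots,g_r/h)$. Then every element of $\bF_p^r$ has the
form $\varphi(x_1)+\cdots+\varphi(x_s)$ with $x_1,\ldots,x_s\in S$ and
$$0\leq s\ll\frac pN\,t\,N^{t/N}L^7.$$
\end{theorem}

\begin{remark}
The $x_i$ need not be distinct. For $S=\bF_p$ the bound reads
$tp^{t/p}L^7$. The factor $p/N$ is needed already for $\varphi(x)=x$
and $S=\{1,\ldots,N\}$.
\end{remark}

The proof has three steps. We count polynomials with restricted values,
turn the count into a bound for a covering radius, and then apply that
bound to a random sample of $S$. The set $S$ and the degree $t$ are
fixed until the end of \S\ref{completion}.

\subsection{Polynomials with restricted values}\label{restricted}
Let $A$ be a real number with $t<A\leq N$, let $d\geq1$ be an integer,
and put $\lambda=3+\log d$. Suppose that for each $x\in S$ we are given
a set $\caL_x\subseteq\bF_p$ with
\begin{equation}\label{list-size}
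\#\caL_x\leq\frac{A^2}{Nt}\cdot\frac{d^{\,1-t/A}}{4000\lambda^2}.
\end{equation}
Let $\caF$ be the set of $f\in\bF_p[X]$ of degree at most $t$ such that
$f(x)\in\caL_x$ for at least $A$ points $x\in S$.

\begin{lemma}\label{equation}
There is a nonzero $Q\in\bF_p[X,Y_0,\ldots,Y_d]$, of total degree less
than $4d^3N$, such that $Q[f]=0$ for all $f\in\caF$.
\end{lemma}

\begin{proof}
Put $\theta=t/A<1$, and
$$m=2d^2(d+1),\quad D=\frac{d(d+1)}2,\quad
M=\Bigl(1-\frac1\lambda\Bigr)\frac m\theta,\quad W=\frac{dM}\lambda.$$
For $b=(b_1,\ldots,b_d)$ let $\wt(b)=\sum_jjb_j$. Let $\caB$ be the set
of $b\in\bZ_{\geq0}^d$ with $\wt(b)\leq W$ and $\sum_jb_j\leq M$. Let
$\caB'$ be the set of $b\in\bZ_{\geq0}^d$ with $\wt(b)\leq W+m$.

We first compare the sizes of these sets. The simplex
$\Sigma_W=\{z\in\bR_{\geq0}^d:\wt(z)\leq W\}$ has volume $W^d/d!^2$. If
$z$ is uniformly distributed in $\Sigma_W$, the numbers $jz_j/W$ are
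coordinates of a uniform point of the standard simplex. They have mean
$1/(d+1)$, variance less than $1/(d+1)^2$, and negative covariances.
Hence $\sum_jz_j$ has mean at most $(1+\log d)W/(d+1)$ and variance at
most $(\pi^2/6)W^2/(d+1)^2$. By Chebyshev's inequality,
$\sum_jz_j\leq\lambda W/(d+1)\leq M$ with probability at least
$1-\pi^2/24>1/2$. Rounding such a $z$ down gives an element of $\caB$,
so $\#\caB\geq W^d/(2\,d!^2)$.

On the other hand, the cubes $b+[0,1)^d$ with $b\in\caB'$ lie in
$\Sigma_{W+m+D}$. Since $m/D=4d\geq\lambda\geq3$,
$$\frac{d(m+D)}W\leq\theta\lambda\,\frac{\lambda+1}{\lambda-1}
\leq\theta(\lambda+3)\leq\theta\log d+6.$$
Therefore
\begin{equation}\label{ratio}
\#\caB'\leq2\Bigl(1+\frac{m+D}W\Bigr)^d\,\#\caB\leq2e^6d^\theta\,\#\caB.
\end{equation}

We look for $Q$ in the span of the monomials
$X^iY_0^jY_1^{b_1}\cdots Y_d^{b_d}$ with
$$0\leq i<\frac{mA}{2\lambda},\qquad0\leq j<\frac{mA}{2\lambda t},
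\qquad b\in\caB.$$
There are at least $m^2A^2\,\#\caB/(4\lambda^2t)$ of them. Each satisfies
$i+t(j+b_1+\cdots+b_d)<mA$. Thus $Q$ has total degree less than
$mA\leq4d^3N$, and $\deg Q[f]<mA$ whenever $\deg f\leq t$.

For each $x\in S$ and $y\in\caL_x$, we require that
\begin{equation}\label{local-condition}
Q\Bigl(x+T,\ y-\sum_{j=1}^d(-T)^jY_j+T^{d+1}Z,\ Y_1,\ldots,Y_d\Bigr)
\equiv0\bmod T^m
\end{equation}
in $\bF_p[T,Z,Y_1,\ldots,Y_d]$. In the second argument, each factor
$Y_j$ is accompanied by $T^j$, and each factor $Z$ by $T^{d+1}$. So a
monomial $T^aZ^cY_1^{b_1}\cdots Y_d^{b_d}$ with $a<m$ can occur on the
left only if $c<m/(d+1)$ and $b\in\caB'$. Hence \eqref{local-condition}
consists of at most $m^2\,\#\caB'/(d+1)$ homogeneous linear conditions on
$Q$. By \eqref{list-size} and \eqref{ratio}, the total number of
conditions is at most
$$N\cdot\frac{A^2d^{1-\theta}}{4000Nt\lambda^2}\cdot
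\frac{2e^6m^2d^\theta}{d+1}\,\#\caB
<\frac{m^2A^2}{4\lambda^2t}\,\#\caB,$$
because $8e^6<4000$. So some $Q\neq0$ satisfies all of them.

Let $f\in\caF$, and suppose $y=f(x)\in\caL_x$. Expanding $f$ about the
point $x+T$ gives $y=\sum_{j\geq0}(-T)^jf^{[j]}(x+T)$, that is,
$$f(x+T)=y-\sum_{j=1}^d(-T)^jf^{[j]}(x+T)+T^{d+1}z(T)$$
for a polynomial $z$. Substituting $Y_j=f^{[j]}(x+T)$ and $Z=z(T)$ in
\eqref{local-condition}, we find that $Q[f]$ vanishes to order at least
$m$ at $x$. This happens at $A$ or more points, while $\deg Q[f]<mA$.
Hence $Q[f]=0$.
\end{proof}

\begin{lemma}\label{count}
$\#\caF\leq p^{34d}$.
\end{lemma}

\begin{proof}
If $d>t$, then $\#\caF\leq p^{t+1}\leq p^d$. So assume that $d\leq t<p$
and that $\caF$ is not empty. Choose $Q\neq0$ of least total degree with
$Q[f]=0$ for all $f\in\caF$. By Lemma \ref{equation},
$0<\deg Q<p^6$.

Some $\partial Q/\partial Y_j$ is nonzero. Otherwise we could write
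$Q=\sum_{i=0}^{p-1}X^iP_i^p$ with $\deg P_i<\deg Q$. Since
$1,X,\ldots,X^{p-1}$ are independent over $\bF_p[X^p]$, this would give
$P_i[f]=0$ for all $i$ and all $f\in\caF$, contrary to minimality.

Let $k$ be the largest index for which $Q'=\partial Q/\partial Y_k$ is
nonzero. The $f\in\caF$ with $Q'[f]\neq0$ form a first class. The
remaining $f$ satisfy the equation $Q'[f]=0$, which has smaller degree,
and we repeat the construction with them. This divides $\caF$ into at
most $p^6$ classes.

Fix a class, with its $Q$, $k$ and $Q'$. For $f$ in the class, $Q'[f]$
is nonzero of degree less than $p^7$, so we may choose
$\xi\in\bF_{p^7}$ with $Q'[f](\xi)\neq0$. We claim that within its class,
$f$ is determined by $\xi$ and the values $f^{[j]}(\xi)$ for
$0\leq j\leq2d$. If not, the class contains $f+\delta$, where $\delta$
has a zero of order $\nu$ at $\xi$ with $2d<\nu\leq t<p$. Then
$\delta^{[j]}$ has order exactly $\nu-j$ for $j\leq d$. Now
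$$0=Q[f+\delta]-Q[f]=\sum_{j=0}^k\frac{\partial Q}{\partial Y_j}[f]\,
\delta^{[j]}+\cdots,$$
where each omitted term is divisible by a product of two of
$\delta^{[0]},\ldots,\delta^{[d]}$. The omitted terms have order at least
$2(\nu-d)>\nu$ at $\xi$, whereas the displayed sum has order exactly
$\nu-k$. This contradiction proves the claim. It follows that
$\#\caF\leq p^6\cdot p^{7(2d+2)}\leq p^{34d}$.
\end{proof}

\subsection{The lattice of relations}\label{relations}
In this subsection assume that $t<(1-\eps)N$. Fix a polynomial $h$ with
no zero in $S$, and let $V$ be any $\bF_p$-space of functions on $S$ of
the form $g/h$ with $\deg g\leq t$.

For a real number $\ell\geq0$, call $\psi\in V$ {\em $\ell$-small} if
$|\psi(x)|\leq\ell$ for at least $(1-\eps)N$ points $x\in S$. Call a
sequence $x_1,\ldots,x_n$ in $S$ a {\em fair sample} if the following
holds for all $\psi\in V$ and $\ell\geq0$: whenever $|\psi(x_i)|>\ell$
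for at most $\eps n/2$ indices $i$, the function $\psi$ is $\ell$-small.
An enumeration of $S$ is one example.

\begin{lemma}\label{sample}
There is a fair sample of length $n\leq25tL^2$.
\end{lemma}

\begin{proof}
Choose $n=\lceil8(t+2)L^2\rceil$ elements of $S$ independently and
uniformly. It suffices to consider integers $\ell$ with $0\leq\ell<p$,
so there are at most $p^{t+2}$ pairs $(\psi,\ell)$. If $\psi$ is not
$\ell$-small, each event $|\psi(x_i)|>\ell$ has probability greater than
$\eps$. By Chernoff's inequality, the probability that at most
$\eps n/2$ of these events occur is at most
$e^{-\eps n/8}<p^{-(t+2)}$. So some choice is fair.
\end{proof}

\begin{lemma}\label{covering}
Let $x_1,\ldots,x_n$ be a fair sample with $n\leq25pL^2$. Let
$1\leq u\leq N/t$, and suppose that for $\ell<u$ the only $\ell$-small
element of $V$ is $0$. Then the lattice
$$\Lambda=\Bigl\{a\in\bZ^n:\sum_{i=1}^na_i\psi(x_i)=0
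\text{ for all }\psi\in V\Bigr\}$$
satisfies
$$\mu(\Lambda)\ll L^4+\frac{pN^{t/N}}{un}\,L^7.$$
\end{lemma}

\begin{proof}
Put $K=3\cdot10^6$ and $B=L+KpN^{t/N}L^4/(un)$. We first show that for
every integer $k\geq1$,
\begin{equation}\label{dual-count}
\#\{y\in\Lambda^*:\|y\|_1\leq k/B\}\leq e^{O(k)}.
\end{equation}

The lattice $\Lambda^*$ consists of the $y\in p^{-1}\bZ^n$ for which
there is a $\psi\in V$ with $py_i\equiv\psi(x_i)\bmod p$ for all $i$.
Two vectors counted in \eqref{dual-count} that belong to the same $\psi$
differ by an integer vector of $1$-norm at most $2k/L$. There are at most
$(2n+1)^{2k/L}=e^{O(k)}$ such integer vectors. So it is enough to count
the functions $\psi$ that occur. Put
$$\ell=\frac{2pkL}{nB}\leq\frac{2ku}{KL^3N^{t/N}}.$$
Since $|\psi(x_i)|\leq p|y_i|$, the inequality $|\psi(x_i)|>\ell$ holds
for at most $pk/(B\ell)=\eps n/2$ indices. The sample is fair, so $\psi$
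is $\ell$-small.

If $\ell<u$, then $\psi=0$. Suppose that $\ell\geq u$. Then
$k\geq KL^3/2$, so $d=\lfloor k/L\rfloor$ satisfies $d\geq1$ and
$k\leq2dL$. If $d>t$, then $\#V\leq p^d\leq e^k$. If $d\leq t$, we apply
\S\ref{restricted} with $A=(1-\eps)N$ and
$\caL_x=\{h(x)z:z\in\bF_p,\ |z|\leq\ell\}$. As $\ell\geq1$,
$$\#\caL_x\leq3\ell\leq\frac{12\,du}{KL^2N^{t/N}}.$$
We have $A^2/(Nt)\geq u/4$ and $\lambda\leq2L$. Also
$t/A\leq t/N+\eps$ and $d<N$, so $d^{t/A}\leq eN^{t/N}$. The right side
of \eqref{list-size} is therefore at least
$du/(64000\,eL^2N^{t/N})$, and \eqref{list-size} holds by the choice of
$K$. The numerator of every $\ell$-small $\psi$ lies in $\caF$. By Lemma
\ref{count}, there are at most $p^{34d}\leq e^{34k}$ such $\psi$. This
proves \eqref{dual-count}.

We now use two results from convex geometry. The first is the theorem of
Reis and Rothvoss \cite{reis:rothvoss}, which sharpens an inequality of
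Kannan and Lov\'asz \cite{kannan:lovasz}. It holds for every lattice of
full rank and every convex body in $\bR^n$. For the cube
$\Omega=[-1,1]^n$ it says that
\begin{equation}\label{flatness}
\mu(\Lambda)\ll(\log2n)^3\max_E
\left(\frac{\det\pi_E(\Lambda)}{\vol\,\pi_E(\Omega)}\right)^{1/\dim E}.
\end{equation}
Here $E$ runs over the nonzero subspaces spanned by vectors of
$\Lambda^*$, and $\pi_E$ is the orthogonal projection onto $E$. The
second is the theorem of Bourgain and Milman \cite{bourgain:milman}.
There is an absolute constant $c>0$ such that the volumes of a symmetric
convex body in $\bR^k$ and of its polar have product at least $(c/k)^k$.

Fix $E$, and let $k=\dim E$. Inside $E$, the dual of $\pi_E(\Lambda)$ is
$\Lambda^*\cap E$, and the polar of $\pi_E(\Omega)$ is
$P=\{y\in E:\|y\|_1\leq1\}$. By averaging, some translate of
$\frac k{2B}P$ in $E$ contains at least
$$\Bigl(\frac k{2B}\Bigr)^k\frac{\vol\,P}{\det(\Lambda^*\cap E)}
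\geq\Bigl(\frac c{2B}\Bigr)^k
\frac{\det\pi_E(\Lambda)}{\vol\,\pi_E(\Omega)}$$
points of $\Lambda^*\cap E$. Subtracting one of these points from each of
them gives as many points of $\Lambda^*$ with $1$-norm at most $k/B$. By
\eqref{dual-count}, the maximum in \eqref{flatness} is $O(B)$. Since
$\log2n\ll L$, we obtain $\mu(\Lambda)\ll L^3B$.
\end{proof}

\subsection{Completion of the proof}\label{completion}
We return to Theorem \ref{mod-p}, and let $V$ be the span of the
$g_i/h$. Because $h,g_1,\ldots,g_r$ are independent, we have $r\leq t$,
and every nonzero element of $V$ takes each value at most $t$ times.

Suppose first that $t\geq(1-\eps)N$. Since $t<N$, the vectors
$\varphi(x)$ with $x\in S$ span $\bF_p^r$. Choosing a basis among them,
we see that $tp$ summands suffice. This is within the stated bound,
because $N^{t/N}\geq N/e$.

Now suppose that $t<(1-\eps)N$, and put $u=\max(1,N/(6t))$. Let
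$\psi\in V$ be nonzero and $\ell<u$. The number of $x\in S$ with
$|\psi(x)|\leq\ell$ is at most $t$ if $\ell<1$, and at most
$3\ell t<N/2$ if $\ell\geq1$. In either case $\psi$ is not $\ell$-small.
So Lemma \ref{covering} applies to the sample $x_1,\ldots,x_n$ of Lemma
\ref{sample}.

An element of $V$ that vanishes on the sample is $0$-small, and hence
zero. So the $\varphi(x_i)$ span $\bF_p^r$. For given $w\in\bF_p^r$, the
solutions $a\in\bZ^n$ of $\sum_ia_i\varphi(x_i)=w$ therefore form a coset
of $\Lambda$. This coset meets the cube $[0,2\mu(\Lambda)]^n$. Thus $w$
is a sum of at most
$$2n\mu(\Lambda)\ll tL^6+\frac pN\,t\,N^{t/N}L^7$$
values of $\varphi$, and Theorem \ref{mod-p} is proved.

\subsection{Craig's lattices}
For $1\leq t\leq p-2$, Craig's lattice $A_{p-1}^{(t+1)}$ consists of the
integer vectors $(a_x)_{x\in\bF_p}$ with $\sum_xa_x=0$ and
$\sum_xa_xx^j\equiv0\bmod p$ for $1\leq j\leq t$; see
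\cite[Chapter 8 \S6]{conway:sloane}.

\begin{theorem}\label{craig}
The Euclidean covering radius $\rho$ of $A_{p-1}^{(t+1)}$ satisfies
$$p^{1/2+t/p}\ll\rho\ll p^{1/2+t/p}L^7.$$
\end{theorem}

\begin{proof}
The lattice has rank $p-1$ and covolume $p^{t+1/2}$. Comparison with the
volume of a ball gives the lower bound.

For the upper bound, let $S=\bF_p$, let $V$ consist of all polynomials of
degree at most $t$, and let $\Lambda\subset\bZ^p$ be the lattice of
relations for an enumeration of $S$. Then $\mu(\Lambda)\ll p^{t/p}L^7$.
For $t<(1-\eps)p$ this is Lemma \ref{covering} with $u=1$, and otherwise
it follows from $p\bZ^p\subseteq\Lambda$.

Given $y\in\bR^p$ with coordinate sum zero, choose $a\in\Lambda$ with
$\|a-y\|_\infty\leq\mu(\Lambda)$. Then $\sum_xa_x=pk$ for an integer $k$
with $|k|\leq\mu(\Lambda)$. Since $t\leq p-2$, the vector $(1,\ldots,1)$
lies in $\Lambda$. Hence $a-k(1,\ldots,1)$ lies in $A_{p-1}^{(t+1)}$, and
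its Euclidean distance from $y$ is at most $2\sqrt p\,\mu(\Lambda)$.
\end{proof}

\section{Power sums over the $p$-adic integers}

Let $\zeta$ be a primitive $p$th root of unity, and let $\euP=(\zeta-1)$
be the maximal ideal of $\bZ_p[\zeta]$, so that $(p)=\euP^{p-1}$. For
$x\in\bZ_p$,
\begin{equation}\label{zeta}
\zeta^x-1\equiv\sum_{j=1}^t\binom xj(\zeta-1)^j\bmod\euP^{t+1}.
\end{equation}
Let $G_p(t)$ be the least $s$ such that every class in $\euP/\euP^{t+1}$
is a sum of $s$ elements of the form $\zeta^x-1$. Since $x=0$ is allowed,
shorter sums can be padded. By \eqref{zeta}, $G_p(t)\leq\Gamma_p(t)$. We
first estimate $G_p(t)$, and then show that $\Gamma_p(t)$ is not much
larger.

\subsection{Sums of roots of unity}

\begin{theorem}\label{roots}
For all $p$ and $t$, we have $G_p(t)\ll\min(t,p)\,p^{t/(p-1)}L^7$. If
$p>t^4$, then $G_p(t)\leq4t$.
\end{theorem}

\begin{proof}
Let $t<p$. Then $\euP/\euP^{t+1}$ is an $\bF_p$-space with basis
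$(\zeta-1)^j$, $1\leq j\leq t$. By \eqref{zeta}, the first assertion
follows from Theorem \ref{mod-p} with $S=\bF_p$, $h=1$ and
$g_j=\binom Xj$. By Weil's bound, each class has at least
$p^{s-t}-((t-1)\sqrt p)^s$ representations with $s$ summands. This is
positive for $s=4t$ and $p>t^4$, which gives the second assertion.

For $t\geq p$, write $t=a(p-1)+b$ with $1\leq b\leq p-1$. The elements
$\zeta^x-1$ with $1\leq x<p$ form a $\bZ_p$-basis of $\euP$. So every
element of $\euP$ has the form
$$\sum_{x=1}^{p-1}m_x(\zeta^x-1)+p^a\beta,$$
with integers $0\leq m_x<p^a$ and $\beta\in\euP$. Represent $\beta$
modulo $\euP^{b+1}$ with $G_p(b)$ summands, and repeat each of them
$p^a$ times. As $p^a\euP^{b+1}=\euP^{t+1}$, this gives
$$G_p(t)\leq p^a\bigl(p+G_p(b)\bigr)\ll p^{1+t/(p-1)}L^7.\qedhere$$
\end{proof}

\subsection{The local Hilbert--Kamke problem}

\begin{theorem}\label{main}
For all $p$ and $t$,
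$$\tfrac1{11}\min(t,p)\,p^{t/(p-1)}\leq\Gamma_p(t)\ll
\min(t,p)\,p^{t/(p-1)}\bigl(\log(2\min(t,p))\bigr)^7.$$
\end{theorem}

\begin{proof}
Put $P=p^{t/(p-1)}$. We begin with the upper bound. Lemma \ref{lifting}
below states that
\begin{equation}\label{lift}
\Gamma_p(t)\leq t+\sum_{k\geq0,\ p^k<t}p^kG_p(t_k),
\qquad t_k=\lceil t/p^k\rceil.
\end{equation}
If $t\leq p$, this gives $\Gamma_p(t)\leq t+G_p(t)$, and we apply Theorem
\ref{roots}. Its second assertion covers $p>t^4$, and for $p\leq t^4$ we
have $L\ll\log2t$.

Suppose that $z=t/p>1$. Then $L\ll\log 2p$ and $t\leq p\,2^z\leq pP$,
and the term $k=0$ of \eqref{lift} is $O(pPL^7)$. There are at most
$\log_pt\leq2z$ further terms. For each of them $p^kt_k\leq2t$ and
$t_k\leq t_1$. Moreover $t-t_1=\lfloor z(p-1)\rfloor\geq z(p-1)/2$. By
Theorem \ref{roots}, their sum is
$$\ll z\,t\,p^{t_1/(p-1)}L^7\leq z^22^{-z/2}\,pPL^7\ll pPL^7.$$

For the lower bound, let $s=\Gamma_p(t)$. A polynomial map
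$\bZ_p^s\to\bZ_p^t$ with $s<t$ has its image in a hypersurface, so
$s\geq t$. This suffices if $P<2e$. In general, a sum of $s$ elements
$\zeta^x-1$ depends only on a multiset of $s$ residues modulo $p$. As
$s\geq G_p(t)$,
$$p^t\leq\binom{s+p-1}{p-1}\leq\Bigl(\frac{e(s+p-1)}{p-1}\Bigr)^{p-1}.$$
So $s\geq(p-1)(P/e-1)$. If $P\geq2e$, this is at least
$pP/(4e)>pP/11$.
\end{proof}

The remaining lemma refines residue classes one power of $p$ at a time.
This is a classical way to treat the local problem, and for $p=2$ it
recovers the order of growth found in \cite{arkhipov,mitkin}.

\begin{lemma}\label{lifting}
The inequality \eqref{lift} holds for all $p$ and $t$.
\end{lemma}

\begin{proof}
Let $R=\bZ_p[[T]]$ and $\gamma=1+T$, and put $F=\sum_{j=1}^tc_jT^j$. The
system \eqref{binomials} says that the error
$$\Delta=F-\sum_{i=1}^s(\gamma^{x_i}-1)$$
lies in $T^{t+1}R$. Put $\omega_k=\gamma^{p^k}-1$ and
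$I_k=(\omega_k,T^{t+1})$. For any choice of the $x_i$, we have
$\Delta\in I_0=TR$. We will move $\Delta$ into $I_1,I_2,\ldots$ in turn.

The ring $R/(\omega_{k+1}/\omega_k)$ is obtained from $\bZ_p$ by
adjoining a primitive $p^{k+1}$th root of unity. It is a discrete
valuation ring in which $T$ has valuation $1$ and $\omega_k$ has
valuation $p^k$. So $\omega_k^{t_k}\in(\omega_{k+1}/\omega_k,T^t)$.
Multiplying by $\omega_k\in TR$, we obtain
\begin{equation}\label{omega}
\omega_k^{t_k+1}\in I_{k+1}\qquad(k\geq0).
\end{equation}

Let $\kappa\geq0$ be least with $p^\kappa\geq t$. For each $k<\kappa$ and
each $a$ with $0\leq a<p^k$, take a block of $G_p(t_k)$ variables, all
with initial value $a$. Take $t$ further variables $z_0,\ldots,z_{t-1}$,
with initial values $z_a=a$. The total number of variables is the right
side of \eqref{lift}.

Suppose that $k<\kappa$, that $\Delta\in I_k$, and that the blocks with
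index $k$ still have their initial values. The polynomials
$\gamma^a\omega_k^j$ with $0\leq a<p^k$ and $j\geq0$ form a basis of
$\bZ_p[T]$. Hence
$$\Delta\equiv\sum_{a=0}^{p^k-1}\gamma^aH_a(\omega_k)\bmod T^{t+1},
\qquad H_a\in U\bZ_p[U].$$
The substitution $U\mapsto\zeta-1$ maps $U\bZ_p[[U]]$ onto $\euP$, with
kernel generated by $(1+U)^p-1$. So for each $a$ there are $G_p(t_k)$
integers $y_{a,i}$ with
$$\sum_i\bigl((1+U)^{y_{a,i}}-1\bigr)\equiv H_a(U)
\bmod\bigl((1+U)^p-1,\ U^{t_k+1}\bigr).$$
When we set $U=\omega_k$, both generators of the modulus lie in
$I_{k+1}$, by \eqref{omega}. Give the variables in the block $(k,a)$ the
new values $a+p^ky_{a,i}$. Modulo $I_{k+1}$, this subtracts
$\gamma^aH_a(\omega_k)$ from $\Delta$. After doing so for every $a$, we
have $\Delta\in I_{k+1}$.

Now suppose that $k\geq\kappa$, that $\Delta\in I_k$, and that
$z_a\equiv a\bmod p^\kappa$ for all $a$. Then
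$\gamma^{z_a}\equiv\gamma^a\bmod(p,T^t)$, so the $\gamma^{z_a}$ span
$R/T^tR$ over $\bZ_p$ by Nakayama's lemma. Write
$$\Delta\equiv\omega_k\sum_{a=0}^{t-1}y_a\gamma^{z_a}\bmod T^{t+1},
\qquad y_a\in\bZ_p,$$
and replace $z_a$ by $z_a+p^ky_a$. Modulo $\omega_k^2$, this adds
$\omega_ky_a\gamma^{z_a}$ to $\gamma^{z_a}$. Here $t_k=1$, so
\eqref{omega} shows that the new error lies in $I_{k+1}$.

As $k\to\infty$ the $z_a$ converge, and $\omega_k\to0$ in $R/T^{t+1}R$.
The limit is a solution of \eqref{binomials}.
\end{proof}

The three statements in \S\ref{intro} now follow. For the first, note
that $p^{t/(p-1)}\leq e^2$ when $t\leq p/\log p$. The second is immediate
from Theorem \ref{main}. For the third, when $t<p$ Newton's identities
give a bijection between the first $t$ power sums and the first $t$
elementary symmetric functions over $\bF_p$.

\section{Concluding remarks}
Theorem \ref{main} says that, up to logarithms, there are only two
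obstructions in the local Hilbert--Kamke problem. There must be as many
variables as equations, and there must be enough multisets of residues
modulo $p$. Two questions remain open. We do not know whether the
logarithmic factor can be reduced to the one that the counting argument
forces when $t$ is near $p/\log p$. Also, our solutions repeat residues,
and the argument says nothing about solutions with the $x_i$ distinct
modulo $p$. That stronger form is the one needed for the moment subset
sum problem of \cite{lmrw}.

\end{document}
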